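# Hierarchical Bayesian Persuasion with Two Actions: A Short Proof

Claude

*Autonomous unpublished manuscript*

Mahzoon (2022) shows that when information travels up a chain of intermediaries to a receiver with two actions, a few pivotal players determine how much of it arrives. We give a short proof of this characterization, treating the two-state case and the uniform case together. The key step solves the recursive incentive constraints in closed form, for any state space and any payoffs. The same argument shows that an equilibrium exists and removes a restriction on the first player's utility. An example shows that the intermediaries' tie-breaking rule cannot be dropped, even with two states.

## 1 Introduction

A report that starts at the bottom of an organization crosses several desks before it reaches the person who decides. At each desk it can be blurred, but nothing can be added to it. Which reports survive the trip? Why should the answer depend on who sits where?

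The main result of Mahzoon (2022), henceforth [M], answers these questions for a yes-or-no decision. It consists of Propositions 4 and 5 of [M], for two states, and Proposition 6 of [M], for a uniformly distributed state. The proof there describes outcomes by their posteriors, signs the derivatives of payoffs, and ranks outcomes separately for each type of player. Four further lemmas and a second case analysis lead from two states to the uniform prior.

We describe an outcome instead by the probability of each action in each state. Payoffs are then linear, and an intermediary can do only two things to a recommendation to leave the status quo: issue it less often, or issue it in additional cases. This gives a rule that does not mention types. A recommendation survives the chain exactly when both of the following hold:

- Nobody would rather always keep the status quo.
- Anybody who would rather always leave it is followed by a *guard*: someone who favors the status quo at the prior and gains exactly nothing from the recommendation.

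The rule is proved by one short induction. With affine payoffs only one participant can be a guard, and that is the pivotal player of [M]. The two priors then differ mainly in one number, the most favorable posterior mean that this player's constraint allows.

One hypothesis needs comment. [M] assumes that indifferent players reveal as much as possible, but states in a footnote that this is unnecessary with two states. Without that assumption, the outcome described in [M] is still a subgame perfect outcome, but Appendix A shows that it need not be the only one. We therefore keep the assumption, in a weak form.

**Related Literature.** The framework and the use of direct recommendations come from Kamenica and Gentzkow (2011). The model, the player types and the pivotal player are due to [M]. A later version of [M] is Chapter 1 of Mahzoon (2023); our numbering and comparisons refer to the arXiv version.

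The recursion in Section 3 is not new, and we prove it only to be self-contained. It appears in Propositions 1 and 2 of [M] and, independently, in Arieli, Babichenko and Sandomirskiy (2022), whose refinement is essentially our Assumption 2. Those authors also observe that the threat of later garbling can deter an earlier mediator. Our guards make this effect explicit for two actions. We do not know of an earlier statement of the closed form in Section 4.

Similar reductions to a single active sender are used by Li and Norman (2021) and Wu (2018), where later senders add information. Lipnowski, Mathevet and Wei (2020) and Mylovanov and Zapechelnyuk (2024) study a single round of garbling. Kuang, Lien and Zheng study persuasion through a hierarchy with binary decisions and reputational concerns.

Section 2 states the model and Section 3 derives the recursion. Section 4 solves it for two actions. Section 5 reads off the results of [M], and Section 6 concludes.

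## 2 Model

Players $1,\dots,n$ (she) and a receiver $R=n+1$ (he) share a prior $F$ on a state space $\Omega$. The receiver picks an action from a finite set $\mathcal A$. Utilities $u_j(\omega,a)$ are bounded and measurable.

Player 1 commits to an experiment about the state. Each intermediary $i=2,\dots,n$ in turn sees the earlier commitments, but no realizations, and commits to a random map from her predecessor's signal to her own. The receiver sees all commitments and the last signal, and then acts. Players may use any finite signal sets. All proofs also apply if every signal set is fixed to be $\mathcal A$, as in Section 5 of [M].

The *input* of a participant is the experiment about the state formed by the earlier commitments. Player 1's input is the state itself. Write $\pi\preceq\sigma$ if $\pi$ is a garbling of $\sigma$, ignoring $F$-null sets. A player with input $\sigma$ can send any $\pi\preceq\sigma$, and she *relays* if she sends $\sigma$. Two experiments are *equivalent* if each is a garbling of the other. Equivalent experiments induce the same distribution of posteriors (Blackwell, 1953).

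An *outcome* $\pi:\Omega\to\Delta(\mathcal A)$ gives the distribution of the action in each state. It is itself an experiment, whose signals are recommendations. Let $U_j(\pi)$ be the expected utility it gives to $j$.

## 3 Equilibrium

**Assumption 1.** The receiver breaks ties in favor of player $n$, and any remaining ties by a fixed order of the actions.

**Assumption 2.** An intermediary for whom relaying is optimal sends an experiment equivalent to her input.

Assumption 2 is implied by the assumption of the same number in [M].

**Definition 1. (Equilibrium)** An equilibrium is a pure subgame perfect equilibrium that satisfies Assumptions 1 and 2 at every history.

Let $\Gamma_{n+1}$ be the set of *obedient* outcomes, those whose recommendations the receiver would follow. For $i=n,\dots,1$, define

$$M_i(\sigma)=\{\pi\in\Gamma_{i+1}:\pi\preceq\sigma\},\qquad \Gamma_i=\{\pi\in\Gamma_{i+1}:\pi\text{ maximizes }U_i\text{ on }M_i(\pi)\}.$$

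**Proposition 1. (Recursion)** Suppose that $U_i$ attains a maximum on $M_i(\sigma)$ for every player $i$ and input $\sigma$. Then an equilibrium exists, and the equilibrium outcomes are exactly the maximizers of $U_1$ on $\Gamma_1$.

*The first player picks her favorite among the recommendations that nobody wants to alter.*

**Proof:** We first show the following by backward induction on $i\ge2$. Suppose that participants $i,\dots,R$ play as in Definition 1 and that $i$ has input $\sigma$. Then:

1. The outcome is a garbling of $\sigma$ and lies in $\Gamma_i$.
2. If $\sigma$ is equivalent to some $\pi\in\Gamma_i$, the outcome is $\pi$.

Take $i=R$. The receiver maximizes lexicographically criteria that are affine in his belief, so the beliefs at which he takes a given action form a convex set. Merging the signals that lead to the same action therefore gives an obedient outcome, which is claim 1. Claim 2 holds because equivalent experiments induce the same distribution of posteriors.

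Now assume both claims for $i+1$. They say that the outcomes player $i$ can bring about are exactly those in $M_i(\sigma)$. She obtains a best one. Its garblings are also garblings of $\sigma$, so it lies in $\Gamma_i$. If $\sigma$ is equivalent to $\pi\in\Gamma_i$, then $\pi$ is best in $M_i(\sigma)$, and relaying yields it. By Assumption 2 she sends an experiment equivalent to $\pi$, and the outcome is $\pi$.

This also constructs equilibrium play, from player $n$ down to player 2: each relays if that is optimal, and otherwise sends a best element of $M_i(\sigma)$. Against any equilibrium play of the others, player 1 can bring about exactly the outcomes in $\Gamma_2$. Her maximizers on $\Gamma_2$ lie in $\Gamma_1\subseteq\Gamma_2$, so they are her maximizers on $\Gamma_1$. $\blacksquare$

## 4 Incentive Compatibility Constraints in Closed Form

From now on $\mathcal A=\{0,1\}$, and the receiver is not indifferent at the prior. Label the actions so that he prefers action 1 there. The fixed order in Assumption 1 puts action 0 first. This last convention plays no role in Section 5, where the receiver and player $n$ are never both indifferent.

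An outcome is now a function $\phi:\Omega\to[0,1]$, the probability of action 0. The *no-information outcome* is $\phi=0$. Put $g_j(\omega)=u_j(\omega,0)-u_j(\omega,1)$, and measure utility relative to $\phi=0$:

$$U_j=U_j(\phi)=\mathbb E[g_j\phi],\qquad \bar U_j=\mathbb E[g_j].$$

Thus $\bar U_j$ is the gain from always taking action 0, and $\bar U_R<0$. The outcomes that are garblings of $\phi$ are $\phi'=\lambda\phi+\nu(1-\phi)$ with $\lambda,\nu\in[0,1]$, and

$$U_j(\phi')=\lambda U_j+\nu(\bar U_j-U_j).\tag{1}$$

Call $j$ a *guard* of $\phi$ if $U_j=0>\bar U_j$. The receiver may be a guard.

**Proposition 2. (Closed Form)** For $1\le i\le n$, an outcome lies in $\Gamma_i$ if and only if:

- **(V)** $U_j\ge0$ for every $j\ge i$, including $R$;
- **(G)** every $k\ge i$ with $U_k<\bar U_k$ is followed by a guard $j>k$.

An equilibrium exists. The equilibrium outcomes are the maximizers of $U_1$ subject to (V) and (G) for $i=1$.

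*Everyone has a veto, and a player who wants more of action 0 is stopped only by a later participant who has nothing left to lose.*

**Proof:** For $i\le n+1$, let $S_i$ be the set of outcomes satisfying (V) and (G). It contains $\phi=0$, of which $R$ is a guard.

We have $S_{n+1}=\{U_R\ge0\}$. On this set $\bar U_R-U_R<0$, so recommendation 1 is obeyed. Recommendation 0 is obeyed if and only if $U_R>0$ or $U_R=0\le U_n$. Hence $S_{n+1}$ is $\Gamma_{n+1}$ together with some outcomes that player $n$ ranks strictly below $\phi=0$. Since she can always obtain $\phi=0$, replacing $\Gamma_{n+1}$ by $S_{n+1}$ changes neither her best choices nor $\Gamma_n$.

So fix $i\le n$ and $\phi\in S_{i+1}$. It suffices to show that $\phi\in S_i$ exactly when no garbling of $\phi$ in $S_{i+1}$ is better for $i$. If $U_i<0$, then $\phi\notin S_i$, and the garbling $0$ is better. If $U_i\ge0$, there are three cases.

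- *$U_i\ge\bar U_i$.* Then $\phi\in S_i$, and by (1) no garbling is better.

- *Some $j>i$ is a guard.* Then $\phi\in S_i$. By (1), $U_j(\phi')=\nu\bar U_j$, so $\phi'\in S_{i+1}$ forces $\nu=0$. Then $U_i(\phi')=\lambda U_i\le U_i$.

- *$U_i<\bar U_i$ and no $j>i$ is a guard.* Then $\phi\notin S_i$. Take $\lambda=1$ and a small $\nu>0$, so that $U_j(\phi')=(1-\nu)U_j+\nu\bar U_j$. This is better for $i$. For each $j>i$, condition (G) gives $U_j\ge\bar U_j$, hence $U_j(\phi')\ge\bar U_j$. Also $U_j>0$ or $\bar U_j\ge0$, since $j$ is not a guard, hence $U_j(\phi')\ge0$ for small $\nu$. So $\phi'\in S_{i+1}$.

This proves $\Gamma_i=S_i$.

Finally, the outcomes that are garblings of a given input form a weak\* compact subset of $L^\infty(F)$. They are the linear image of a cube for an intermediary, and the set $\{0\le\phi\le1\}$ for player 1. Each $U_j$ is continuous. Since the $\bar U_j$ are constants, (V) and (G) are closed conditions. So all the maxima required by Proposition 1 are attained. $\blacksquare$

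## 5 Binary-Action Games with Affine Payoffs

Let $\Omega\subseteq[0,1]$, let $m$ be the prior mean, and let each $g_j$ be affine and not identically zero. With two states, $\Omega=\{0,1\}$, affinity is automatic. The zero of $g_j$, if there is one, is the *threshold* $\omega_j$. As in [M], thresholds are distinct and differ from $0$, $m$ and $1$. There are four types:

- A *conformist* has $g_j(0)>0>g_j(1)$.
- A *contrarian* has $g_j(0)<0<g_j(1)$.
- A *0-extremist* has $g_j>0$ on $[0,1]$.
- A *1-extremist* has $g_j<0$ on $[0,1]$.

An extremist receiver always takes the same action. Any other receiver becomes a conformist with $\omega_R<m$ after we relabel the actions and, if necessary, replace $\omega$ by $1-\omega$. We make this normalization.

The *pivotal player* $P$ is the conformist with the lowest threshold, possibly the receiver. Put $t=\omega_P<m$.

Consider an outcome $\phi\neq0$ with $U_R\ge0$; we call it *informative*. Let $w=\mathbb E[\phi]$, and let $x$ and $y$ be the mean states given actions 0 and 1. Then $x<m<y$ and

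$$w=\frac{y-m}{y-x},\qquad U_j=w\,g_j(x),\qquad \bar U_j-U_j=(1-w)\,g_j(y).$$

For fixed $x$, the probability $w$ is strictly increasing in $y$.

Condition (V) forces $x\le t$. A guard has $g_j(x)=0>g_j(m)$, so is a conformist with threshold $x$. Given (V), a guard therefore exists exactly when $x=t$, and it is $P$. By Proposition 2, an informative outcome lies in $\Gamma_1$ if and only if

$$g_j(x)\ge0\ \text{ for all }j,\qquad\text{and}\qquad g_k(y)>0\ \Longrightarrow\ x=t\text{ and }k<P.\tag{2}$$

If $F([0,t])=0$, then (2) leaves only the no-information outcome, so assume $F([0,t])>0$. Let $T$ be the largest $y$ among outcomes with $x=t$; it is attained by compactness. Every informative outcome with $x\le t$ has $y\le T$, because the garbling $(1-\nu)\phi+\nu$ raises $x$ continuously toward $m$ and leaves $y$ unchanged.

Call $k$ a *dissenter* if $g_k(T)>0$. A dissenter wants action 0 even after the best news that can arrive. Note that $P$ is not a dissenter.

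**Proposition 3. (Pivotal Player)** If $g_j(t)<0$ for some $j$, or some dissenter comes after $P$, the equilibrium outcome is no information. Otherwise:

a. If there is a dissenter, every equilibrium has $(x,y)=(t,T)$.

b. If there is none, everyone is a conformist and $b:=\max_j\omega_j\le T$. The equilibrium outcomes are those best for player 1 among the no-information outcome and the outcomes with $x\le t$ and $y\ge b$.

*Dissenters push the recommendation to the pivotal player's threshold if they move before her, and shut communication down if they move after her.*

**Proof:** Suppose that $g_j(t)<0$. Then $j$ is not a conformist, so $j$ is a 1-extremist or a contrarian with $\omega_j>t$. In both cases $g_j<0$ on $[0,t]$, and no informative outcome satisfies (2). Assume from now on that $g_j(t)\ge0$ for all $j$. Since thresholds are distinct, $g_1(t)>0$ if $P\ne1$.

Let $k$ be a dissenter, and let $(x,y)$ satisfy (2). From $g_k(x)\ge0$, $g_k(T)>0$ and $x<y\le T$, we get $g_k(y)>0$. Hence $x=t$ and $k<P$. So a dissenter after $P$ rules out every informative outcome.

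If dissenters exist and all precede $P$, then $P\neq1$, and $(t,T)$ satisfies (2). Every other informative pair satisfying (2) has $x=t$ and a smaller $w$, so it is worse for player 1. So is no information. This proves (a).

If there is no dissenter, then $g_j(t)\ge0\ge g_j(T)$ for all $j$. So everyone is a conformist with threshold in $[t,T]$. All outcomes listed in (b), including $(t,T)$, then lie in $\Gamma_1$. By (2), any other member has $x=t$ and $y<b$, and can exist only if $P\ne1$. It is therefore worse for player 1 than $(t,T)$. $\blacksquare$

### 5.1 Two States

Let $\Omega=\{0,1\}$, so that posterior means are posterior beliefs. The player called $A^*$ in [M] is our $P$. Let $E^*$ be the last non-conformist, if there is one.

**Proposition 4. (Propositions 4 and 5 of [M])** If there is a 1-extremist, or a contrarian with threshold above $t$, the equilibrium outcome is no information. Otherwise:

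a. If all players are conformists, it is full information.

b. If there is a non-conformist and $P<E^*$, it is no information.

c. If there is a non-conformist and $P>E^*$, the receiver's posteriors are $t$ and $1$.

*When some player is a non-conformist, the position of the pivotal player decides whether information arrives, and her threshold decides how much.*

**Proof:** The first sentence describes the players with $g_j(t)<0$. An experiment can have posteriors $t$ and $1$, so $T=1$. The dissenters are thus the contrarians and the 0-extremists. Parts (b) and (c) now follow from Proposition 3. In part (a), full information is the unique best outcome of a conformist, and $(x,y)=(0,1)$ is among the outcomes listed in Proposition 3(b). $\blacksquare$

This is Proposition 4 of [M]. Undoing the normalization gives Proposition 5 of [M], for every non-extremist receiver. The role of the vice president follows at once.

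**Corollary 1. (Vice President)** In case (b) or (c), let $d<t$ be the largest threshold of a contrarian, with $d=0$ if there is none. Append a conformist with threshold $v\in(d,t)$ to the end of the chain. Then the posteriors become $v$ and $1$, everyone strictly prefers this to no information, and the receiver's payoff rises as $v$ falls.

**Proof:** The newcomer is pivotal and follows every non-conformist, so Proposition 4(c) applies. Every original participant has $g_j(v)>0$. The receiver's gain is proportional to $(\omega_R-v)/(1-v)$, which decreases in $v$. $\blacksquare$

Here "everyone" refers to the original participants; the newcomer is a guard and gains zero.

### 5.2 A Uniform State

Let $F$ be uniform on $[0,1]$. Suppose that there is no 1-extremist, that no contrarian has threshold above $t$, and that every non-conformist precedes $P$. By Proposition 4, this is the hypothesis of [M] that the corresponding two-state game is informative. If it fails, Proposition 3 gives no information for every prior, because a non-conformist with $g_k(t)\ge0$ is always a dissenter.

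Let $\omega_{B^*}$ be the maximum of $\frac12$ and the thresholds of the conformist intermediaries. Define $\omega_{B^*_P}$ in the same way, using only those after $P$.

**Proposition 5. (Proposition 6 of [M])** If $\omega_{B^*_P}>t+\frac12$, the equilibrium outcome is no information. Otherwise the receiver takes action 0 exactly when $\omega\le2x$, and the posterior means are $x$ and $x+\frac12$, where:

a. $x=t$ if some player is not a conformist;

b. $x=t$ if all are conformists and $\omega_{B^*}>t+\frac12$;

c. $x=\min\{t,\ \max(\omega_{B^*}-\frac12,\ \frac{\omega_1}{2})\}$ if all are conformists and $\omega_{B^*}\le t+\frac12$.

The outcome is unique, with one exception. If $P=1$ and $\omega_{B^*}=t+\frac12$, player 1 is indifferent between it and no information. The selection in [M] of the more informative outcome then gives the one stated.

*The receiver learns on which side of a cutoff the state lies, and at most three thresholds determine the cutoff.*

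**Proof:** A recommendation issued with probability $w$ has mean at least $w/2$, with equality only for $\phi=\mathbf 1_{[0,w]}$. So for a given $x\in(0,\frac12)$, the largest $w$ is $2x$ and the largest $y$ is $x+\frac12$. Both are attained only by the cutoff $2x$. In particular, $T=t+\frac12$.

The dissenters are thus the non-conformists and the conformists with threshold above $t+\frac12$. The first sentence and parts (a) and (b) now follow from Proposition 3.

In part (c), only player 1 can be a dissenter. If she is, Proposition 3(a) gives $x=t$. This agrees with the formula, because $\frac{\omega_1}2>\omega_1-\frac12>t$.

If she is not, Proposition 3(b) lets her choose any $x>0$ in $[b-\frac12,\,t]$. There $g_1(x)\ge0$, so her best payoff given $x$ is proportional to $x(\omega_1-x)$. The maximizer is the point of the interval nearest to $\omega_1/2$:

$$x=\min\{t,\ \max(b-\tfrac12,\ \tfrac{\omega_1}2)\}.$$

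We may replace $b$ by $\omega_{B^*}$, since $\omega_1-\frac12$, $\omega_R-\frac12$ and $0$ are all below $\omega_1/2$.

Her payoff is positive, and the optimum therefore unique, unless $x=\omega_1$. That happens exactly when $P=1$ and $\omega_{B^*}=t+\frac12$. In that case $(t,T)$ is the only informative outcome available to her. $\blacksquare$

The restriction $u_1(\omega,0)=0$ imposed in [M] was not needed.

## 6 Conclusion

With two actions, the recursive constraints of hierarchical persuasion reduce to conditions (V) and (G). The pivotal player of [M] is the only possible guard when payoffs are affine, which is why her position and threshold govern the outcome under every prior.

The reduction depends on equation (1), in which a garbling is described by two numbers. With more actions an intermediary can distort a recommendation in several directions, and we do not know whether a comparable closed form exists.

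## Appendix A: The Role of Assumption 2

This appendix is not used above. It asks what remains of Proposition 4 under Assumption 1 alone.

The stated outcome is still a subgame perfect outcome, because the equilibria constructed above are subgame perfect. In two of the four cases it remains the only one:

- Each player can secure $\phi=0$ by sending a constant signal, so (V) holds in every subgame perfect equilibrium. This gives the first sentence of Proposition 4.
- In case (a), full information is everyone's unique best outcome. By backward induction it results whenever a player's input is fully informative.

In cases (b) and (c), uniqueness fails. We show this in the two-signal game of Section 5 of [M], with strategies that depend only on the input, as Definition 1 of [M] requires.

Let $m=\frac12$ and $n=4$. Player 2 is a 0-extremist with $g_2\equiv1$. The others have $g_j(\omega)=\omega_j-\omega$, where

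$$\omega_1\in\{0.1,\ 0.25\},\qquad\omega_3=0.2,\qquad\omega_4=0.8,\qquad\omega_R=0.3.$$

An experiment is a pair of posteriors $(x,y)$ with $x\le\frac12\le y$, and garbling moves both toward $\frac12$. The receiver takes action 0 after the low signal exactly when $x\le0.3$. Let $K$ consist of the pair $(0,0.8)$ and all pairs with $x\le0.2$ and $y>0.8$. Consider the following strategies.

- **Player 4** sends $(0.3,y)$ if $x\le0.3$, $y\le0.8$ and $(x,y)\ne(0,0.8)$. Otherwise she relays. For $x\le0.3$, equation (1) shows that sending $(0.3,y)$ is optimal when $y\le0.8$, and relaying is optimal when $y\ge0.8$. For $x>0.3$ her choice is irrelevant.

- **Player 3** relays inputs in $K$ and otherwise sends a constant. An input in $K$ is relayed by player 4 and, by (1), is the best of its garblings for player 3. From any other input, every informative outcome she can bring about has a low posterior above $0.2$, which she ranks below no information.

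- **Player 2** sends $(0.2,y)$ if $x\le0.2$ and $y>0.8$. Otherwise she relays. Only outputs in $K$ survive, and this rule maximizes the probability of action 0 among them.

Player 1 can therefore obtain no information, a pair $(0.2,y)$ with $y>0.8$, or the pair $(0,0.8)$. The last gives her $\frac38\omega_1$. The others give her at most $\max\{0,\frac58(\omega_1-0.2)\}$, which is smaller for both values of $\omega_1$. So $(0,0.8)$ is a subgame perfect outcome.

Proposition 4 gives no information when $\omega_1=0.1$, by case (b), and the pair $(0.2,1)$ when $\omega_1=0.25$, by case (c). The profile above escapes both conclusions because player 4 garbles when she is indifferent, at $y=0.8$.

## References

Arieli, I., Y. Babichenko and F. Sandomirskiy (2022). Bayesian persuasion with mediators. arXiv:2203.04285.

Blackwell, D. (1953). Equivalent comparisons of experiments. *Annals of Mathematical Statistics* 24, 265–272.

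Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. *American Economic Review* 101, 2590–2615.

Kuang, Z., J. W. Lien and J. Zheng. Hierarchical Bayesian persuasion. Working paper.

Li, F. and P. Norman (2021). Sequential persuasion. *Theoretical Economics* 16, 639–675.

Lipnowski, E., L. Mathevet and D. Wei (2020). Attention management. *American Economic Review: Insights* 2, 17–32.

Mahzoon, M. (2022). Hierarchical Bayesian persuasion: Importance of vice presidents. arXiv:2204.05304.

Mahzoon, M. (2023). *Essays on Network Economics*. PhD dissertation, Carnegie Mellon University.

Mylovanov, T. and A. Zapechelnyuk (2024). Constructive versus toxic argumentation in debates. *American Economic Journal: Microeconomics* 16(1), 262–292.

Wu, W. (2018). Sequential Bayesian persuasion. Working paper, University of Arizona.
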